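\documentclass{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\def\bC{\mathbf{C}}
\def\oo{\mathfrak{o}}
\def\mm{\mathfrak{m}}
\def\OO{\mathscr{O}}
\def\TT{\mathscr{T}}
\def\EE{\mathscr{E}}
\def\bT{\mathbf{T}}
\def\bH{\mathbb{H}_{\mathcal{X},\Exp}}
\def\Rep{\mathbf{Rep}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\HB}{HB}
\DeclareMathOperator{\pDW}{pDW}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\rH}{H}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
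\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{secnumber}[theorem]{}
\numberwithin{equation}{theorem}

\title[Parallel transport via the universal cover]{Parallel transport for Higgs bundles via the universal cover of a $p$-adic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Xu identifies the continuous $p$-adic representations of the geometric fundamental group of a $p$-adic curve of genus $g\ge 2$ with the Higgs bundles that acquire a strongly semi-stable reduction of degree zero after a twisted inverse image. We give a short proof of this theorem, including the construction of the functors in its statement. It rests on one congruence: modulo a small power of $p$, a small Higgs bundle and its generalized representation are the same bundle.
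\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\setcounter{subsection}{1}

\begin{secnumber}
On a compact Riemann surface, the theorems of Narasimhan--Seshadri \cite{NS65} and Simpson \cite{Sim92} describe representations of the fundamental group by stability conditions on vector bundles and Higgs bundles. On a $p$-adic curve, Faltings \cite{Fal05} matched Higgs bundles with \textit{generalized representations}, among which the true representations form a full subcategory. Abbes--Gros and Tsuji \cite{AGT} built the theory for small objects, and Heuer \cite{Heu25} established the correspondence for all smooth proper rigid varieties.

It remains to recognize the true representations. Deninger and Werner \cite{DW05,DW10} produced them from vector bundles with strongly semi-stable reduction of degree zero. W\"urthen \cite{Wur} and Mann--Werner \cite{MW} recast this construction in the pro-\'etale topology and the v-topology. For arbitrary Higgs fields on a curve of genus $\ge 2$, a necessary and sufficient condition was found by Xu \cite{Xu}. This article gives a simpler proof of his theorem. We know of no earlier proof other than the original one.
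\end{secnumber}

\begin{secnumber}\label{sss:setting}
Let $K$ be a complete discrete valuation field of characteristic zero with residue field $k=\overline{\mathbb{F}}_p$. (A finite extension of $\mathbb{Q}_p$ may be replaced by the completion of its maximal unramified extension.) Let $\bC$ be the completion of $\overline{K}$, $\oo$ its valuation ring, $\mm$ the maximal ideal, and $\xi$ a generator of the kernel of $W(\oo^\flat)\to\oo$. We fix:
\begin{itemize}
\item a stable $\OO_K$-curve $X$ with smooth generic fiber of genus $\ge 2$, and a geometric base point $\overline{x}$;
\item a log-smooth lifting $\mathcal{X}$, over $W(\oo^\flat)/\xi^2$, of the $p$-adic completion $\check{X}$ of $X_{\oo}$;
\item a homomorphism $\Exp:\bC\to 1+\mm$ that splits $\log$ and extends $\exp$.
\end{itemize}
Let $\HB(X_\bC)$ be the category of vector bundles $E$ on $X_\bC$ with a linear map $\theta:E\to E\otimes\xi^{-1}\Omega^1$.

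Let $Y$ be a second curve with a lifting, defined over a finite extension of $K$. Every finite morphism $f:Y_{\overline K}\to X_{\overline K}$ has a \textit{twisted inverse image} $f^\circ:\HB(X_\bC)\to\HB(Y_\bC)$ (appendix \ref{s:app}). A continuous finite dimensional $\bC$-representation becomes small on a finite \'etale cover. The correspondence for small objects, followed by descent along $f^\circ$, then defines a functor (\S~\ref{ss:H})
\[
\bH:\Rep(\pi_1(X_{\overline K},\overline x),\bC)\to\HB(X_\bC).
\]

A Higgs bundle on $Y_\bC$ is \textit{Deninger--Werner} if it extends to a vector bundle $M$ on $\check{Y}$ with the following two properties. Its logarithmic Higgs field is divisible by $p^\alpha$ for some $\alpha>\frac1{p-1}$. On the normalization of each component of $Y_k$, the bundle $M_k$ and all its Frobenius pullbacks are semi-stable of degree zero. The full subcategory $\HB^{\pDW}_{\mathcal X,\Exp}(X_\bC)$ of \textit{potentially Deninger--Werner} Higgs bundles consists of those $E$ for which there is a finite $f$ such that $f^\circ E$ is Deninger--Werner for every lifting of $\check Y$.
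\end{secnumber}

\begin{theorem}[\cite{Xu} theorem 1.1.7]\label{t:main}
The functor $\bH$ takes its values in $\HB^{\pDW}_{\mathcal X,\Exp}(X_\bC)$ and induces an equivalence of categories
\[
\Rep(\pi_1(X_{\overline K},\overline x),\bC)\xrightarrow{\ \sim\ }\HB^{\pDW}_{\mathcal X,\Exp}(X_\bC).
\]
More precisely, $\bH$ is fully faithful, and the following conditions on $E\in\HB(X_\bC)$ are equivalent:
\begin{itemize}
\item[(a)] $E$ lies in the essential image of $\bH$;
\item[(b)] there is a Galois \'etale cover $f$ such that, for every lifting of $\check Y$, $f^\circ E$ has a small model \textnormal{(\ref{d:small})} with trivial special fiber;
\item[(c)] $E$ is potentially Deninger--Werner;
\item[(d)] $f^\circ E$ is Deninger--Werner for some finite $f$ and some lifting of $\check Y$.
\end{itemize}
\end{theorem}

\begin{secnumber}
Here is the idea. The generalized representation of a small Higgs bundle $(M,\theta)$ is obtained by regluing $M\otimes\OO^+$ with the automorphisms $\exp\theta(v)$, where $v$ is a vector field. These are trivial modulo $p^\alpha$, so
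\[
\bT(M)/p^\alpha\simeq M\otimes\OO^+/p^\alpha .
\]
If $M_k$ is strongly semi-stable of degree zero, then the right side becomes free on the universal pro-finite-\'etale cover, after reduction modulo a smaller power of $p$. On that cover $\rH^1(\OO^+/p)$ is almost zero, so $\bT(M)$ itself is free. Its global sections are the desired representation.

In \cite{Xu}, a Higgs crystal is instead trivialized modulo each $p^n$ on a separate cover. This uses the trivialization theorem of \cite{DW05} and N\'eron models of Jacobians. The resulting parallel transport is then compared with the $p$-adic Simpson correspondence by cohomological descent in the Faltings topos. None of these steps occurs here. Nor do we assume any form of the $p$-adic Simpson correspondence: the part we need is proved in \S~\ref{ss:local}. Apart from foundations, our inputs are Scholze's acyclicity and primitive comparison theorems (\ref{sss:inputs}), boundedness of semi-stable bundles, Lang's theorem, and the result of Fargues by which $f^\circ$ is defined (\ref{sss:ExpG}).
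\end{secnumber}

\begin{secnumber}
Most of the tools are known. The closest work is \cite{Wur}: lemma \ref{l:lift} and proposition \ref{p:DW} adapt W\"urthen's argument for a zero Higgs field. Proposition \ref{p:rep} combines \cite[\S~5]{Heu22} with the inertia argument of \cite{DW10}; compare also \cite{MW}. The Higgs--Tate torsor is due to Abbes--Gros. Twisting as a source of functoriality appears in \cite{AHLB,AGT26,XZ}. The computation in \S~\ref{ss:local} is Faltings', and its global integral form is treated in \cite{MinW,ShW}. The functor $f^\circ$ is due to Faltings and to He--Xu \cite[appendix A]{Xu}.

Congruences like the one above also occur in \cite{Xu}. Our contribution is to show that a single one suffices, and to add two shortcuts. First, lemma \ref{l:oneparam} on one-parameter subgroups replaces the study of integral Picard functors in \cite[\S~A.4]{Xu}. Second, Faltings' lemma on the divisibility of differentials is deduced from the case of rank one (lemma \ref{l:small}).
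\end{secnumber}

\begin{secnumber}
Section \ref{s:v} gives two criteria for a v-bundle to come from a representation. Section \ref{s:small} treats small Higgs bundles. Section \ref{s:proof} constructs $\bH$ and proves theorem \ref{t:main}. The appendix constructs $f^\circ$; it uses only the definitions of \S~\ref{ss:twist}.
\end{secnumber}

\subsection{Notations and conventions}

\begin{secnumber}
We put $c=\frac{1}{p-1}$ and fix compatible powers $p^\alpha\in\bC$ for $\alpha\in\mathbb Q$. All exponents are rational. \textit{Almost zero} means killed by $\mm$. Locally free modules have finite rank. On a proper $\bC$-scheme we identify algebraic and analytic coherent sheaves.
\end{secnumber}

\begin{secnumber}\label{sss:curves}
A \textit{lifted curve} is a stable curve $Y$ over $\OO_{K'}$, with $K'/K$ finite and with smooth generic fiber of genus $\ge2$, together with a log-smooth lifting $\mathcal Y$ of $\check Y$ over $W(\oo^\flat)/\xi^2$. The log structure of $Y$ is given by its special fiber, and that of the base by $[\varpi^\flat]$, where $\varpi$ is a uniformizer of $K'$. We enlarge $K'$ whenever convenient. Liftings exist, extend to all orders in $\xi$, and are unique up to isomorphism over affines \cite[3.14]{Kat89}. The liftings in \cite{Xu} are given to all orders, but only their reductions modulo $\xi^2$ enter the theorem. We write $\TT_Y$ for $\xi$ times the log tangent bundle of $\check Y$, and also for its generic fiber. Thus a Higgs field is a linear map $\theta:\TT_Y\to\mathscr{E}nd(E)$.

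A \textit{cover} $f:Y'\to Y$ of lifted curves is a finite morphism $Y'_{\overline K}\to Y_{\overline K}$, with no condition on the liftings. The words \textit{\'etale} and \textit{Galois} refer to this morphism. It extends uniquely to the stable models \cite[4.4]{LL99}, and so induces $df:\TT_{Y'}\to f^*\TT_Y$. By log-smoothness, the local liftings $\widetilde f:\mathcal Y'\to\mathcal Y$ of $f$ form an $f^*\TT_Y$-torsor $P_f$ on $\check Y'$.
\end{secnumber}

\section{v-bundles and representations of the fundamental group}\label{s:v}

In this section, $Y$ is a curve as in \ref{sss:curves}; its lifting plays no role. The sheaves $\OO$ and $\OO^+$ and their cohomology are taken on the v-site of $Y_\bC$. A \textit{v-bundle} is a locally free $\OO$-module.

\subsection{Review on the universal cover}

\begin{secnumber}\label{sss:inputs}
We use two theorems of Scholze.

(i) If $Z=\Spa(B,B^+)$ is affinoid perfectoid, then $\OO^+(Z)=B^+$, and $\rH^i(Z,\OO^+)$ is almost zero for $i>0$ \cite[17.1.3]{SW20}. The same holds in the pro-\'etale topology \cite[4.10]{Sch13}.

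(ii) If $Z$ is a smooth proper rigid space over $\bC$, then $\rH^i_{\text{\'et}}(Z,\mathbb F_p)\otimes\oo/p\to\rH^i_{\text{\'et}}(Z,\OO^+/p)$ is an almost isomorphism \cite[5.1]{Sch13}.

By (i), $\OO^+=\varprojlim\OO^+/p^n$. By the definition of perfectoid rings, $x\mapsto x^p$ is a ring isomorphism
\begin{equation}\label{eq:Frob}
\OO^+/p^{\varepsilon/p}\xrightarrow{\sim}\OO^+/p^{\varepsilon},\qquad 0<\varepsilon\le1 .
\end{equation}
\end{secnumber}

\begin{secnumber}
Let $\widetilde Y=\varprojlim Y_i$ be the limit of the pointed connected finite \'etale covers of $Y_\bC$. It is a torsor under $\pi_1(Y):=\pi_1(Y_{\overline K})$. We recall from \cite[4.9]{Heu22} that
\begin{equation}\label{eq:acyclic}
\OO(\widetilde Y)=\bC,\qquad \mm\cdot\rH^1(\widetilde Y,\OO^+/p^{1/p^n})=0\quad(n\ge0).
\end{equation}
Indeed, by (i) and \cite[3.16]{Sch13}, $\rH^j(\widetilde Y,\OO^+/p)$ is almost $\varinjlim\rH^j_{\text{\'et}}(Y_i,\OO^+/p)$. By (ii), this is almost $\oo/p$ for $j=0$. It is almost zero for $j=1$, as every $\mathbb F_p$-torsor splits in the tower. Then \eqref{eq:Frob} gives the second assertion. The case $j=0$ shows that a section of $\OO^+$ vanishing at the base point is divisible by $p^{1/2}$. Repeating, it is zero. This gives the first assertion, since $\widetilde Y$ is quasi-compact.

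For a continuous representation $V$ of $\pi_1(Y)$, let $V\otimes\OO$ be the v-bundle obtained by descent from $\widetilde Y$. A stable lattice $V^\circ$ gives in the same way a locally free $\OO^+$-module $V^\circ\otimes\OO^+$.
\end{secnumber}

\begin{prop}\label{p:rep}
The functor $V\mapsto V\otimes\OO$ is fully faithful. A v-bundle $\EE$ on $Y_\bC$ lies in its essential image as soon as $\EE$ becomes free on $\widetilde{Y}'$ for some cover $Y'\to Y$, possibly ramified.
\end{prop}

\begin{proof}
Full faithfulness follows from $\OO(\widetilde Y)=\bC$.

For the second assertion we may take $Y'\to Y$ Galois. Let $\Pi$ be the Galois group of the tower $\widetilde Y'$ over $Y$. It acts transitively on geometric fibers, and $\pi_1(Y)$ is its quotient by the closed subgroup generated by the stabilizers of $\bC$-points. The map $\widetilde Y'\to Y_\bC$ is quasi-compact and surjective, hence a v-cover. So a basis of $\EE$ on $\widetilde Y'$ describes $\EE$ by a descent datum
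\[
d:\widetilde Y'\times_{Y_\bC}\widetilde Y'\to\GL_r,\qquad d(y_1,y_2)\,d(y_2,y_3)=d(y_1,y_3).
\]
For $\sigma\in\Pi$, the matrix $\tau(\sigma)=d(\sigma y,y)$ is independent of $y$ by \eqref{eq:acyclic}. Hence $\tau:\Pi\to\GL_r(\bC)$ is a homomorphism. It is continuous, since its entries are sections of $\OO$ on the profinite space $\Pi\times\{y\}$. If $\sigma$ fixes a point $y$, then $\tau(\sigma)=d(y,y)=1$. So $\tau$ is a representation $V$ of $\pi_1(Y)$. The descent data of $\EE$ and $V\otimes\OO$ agree at every geometric point, and therefore coincide.
\end{proof}

\subsection{Lattices with strongly semi-stable reduction of degree zero}

The next lemma will be applied both to $\widetilde Y$ and to affinoid perfectoid spaces.

\begin{lemma}\label{l:lift}
Let $0<\delta<\varepsilon$, and let $Z$ be a diamond over $\bC$ with $\rH^1(Z,\OO^+/p^\varepsilon)$ almost zero. Let $L$ be a locally free $\OO^+$-module on $Z$, and $\overline e$ a basis of $L/p^\varepsilon$. Then $L$ has a basis congruent to $\overline e$ modulo $p^{\varepsilon-\delta}$.
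\end{lemma}

\begin{proof}
The obstruction to lifting a section from $L/p^{n\varepsilon}$ to $L/p^{(n+1)\varepsilon}$ lies in $\rH^1(Z,L/p^\varepsilon)$, which is almost zero. Starting with a member $s_1$ of $\overline e$, we can thus choose $s_{n+1}\in\rH^0(Z,L/p^{(n+1)\varepsilon})$ lifting $p^{\delta/2^n}s_n$. The sections $p^{\delta/2^{n-1}}s_n$ are compatible, and define a section $s$ of $L$ lifting $p^\delta s_1$. Then $p^{-\delta}s$ is a section of $L$ congruent to $s_1$ modulo $p^{\varepsilon-\delta}$. These sections form a basis, because $\OO^+$ is $p$-adically complete.
\end{proof}

\begin{prop}\label{p:DW}
Let $M$ be a vector bundle on $\check Y$ such that $M_k$ is strongly semi-stable of degree zero on the normalization of each component of $Y_k$. Let $L$ be a locally free $\OO^+$-module with $L/p^\varepsilon\simeq M\otimes\OO^+/p^\varepsilon$ for some $\varepsilon>0$. Then $L$ is free on $\widetilde Y$.
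\end{prop}

\begin{proof}
Let $F$ denote the absolute Frobenius. Descend $Y_k$ and $M_k$ to a finite field over which the components and the branches at the nodes are defined. Semi-stable bundles of given rank and degree on a smooth projective curve form a bounded family, so over a finite field there are finitely many of them. There are also finitely many ways to glue at the nodes. Hence $F^{n*}M_k\simeq F^{m*}M_k$ for some $m>n$. By Lang's theorem, the frames of $F^{n*}M_k$ that are fixed by this isomorphism form a finite \'etale cover of $Y_k$, which trivializes $F^{n*}M_k$ \cite[1.4]{LS77}. This cover lifts to $Y$, and $\widetilde Y$ maps to the generic fiber of the lift.

Decrease $\varepsilon$ so that it is a negative power of $p$ and $\varpi\in p^\varepsilon\oo$. Then $Y\otimes\oo/p^\varepsilon=Y_k\otimes_k\oo/p^\varepsilon$. The bundles $M/p^\varepsilon$ and $M_k\otimes_k\oo/p^\varepsilon$ agree over $k=\varinjlim_{\varepsilon\to0}\oo/p^\varepsilon$. By finite presentation, they agree once $\varepsilon$ is small enough.

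Now $L/p^\varepsilon$ is defined by the image in $\GL_r(\OO^+/p^\varepsilon)$ of a cocycle $(g_{ij})$ for $M_k$. When the entries of the $g_{ij}$ are raised to the power $p^n$, this cocycle becomes a coboundary on $\widetilde Y$. Applying the inverse of \eqref{eq:Frob} $n$ times, we see that $(g_{ij})$ is itself a coboundary on $\widetilde Y$ modulo $p^{\varepsilon/p^n}$. So $L/p^{\varepsilon/p^n}$ is free on $\widetilde Y$, and we conclude by \eqref{eq:acyclic} and lemma \ref{l:lift}.
\end{proof}

\section{The $p$-adic Simpson correspondence for small Higgs bundles}\label{s:small}

In this section, $Y$ is a lifted curve.

\subsection{Twisting by the Higgs--Tate torsor}\label{ss:twist}

\begin{secnumber}
A \textit{chart} is an affine formal scheme $U=\Spf R$, \'etale over $\check Y$, with a strict \'etale map to $\Spf\oo\langle t,t'\rangle/(tt'-\varpi^\ell)$ for some $\ell\ge0$. The log structure of the target is generated by $t,t',\varpi$. Charts cover $\check Y$. By uniqueness of liftings, $\mathcal Y|_U$ is strict \'etale over the lifting with equation $tt'=[\varpi^\flat]^\ell$. We denote by $\partial$ the basis of $\TT_Y|_U$ dual to $\xi^{-1}d\log t$, and by $U_\bC$ the generic fiber of $U$.
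\end{secnumber}

\begin{definition}\label{d:small}
Let $\alpha>c$. A Higgs bundle $E$ on $Y_\bC$ is \textit{$\alpha$-small} if, on each chart, the $i$-th coefficient of the characteristic polynomial of $\theta(\partial)$ lies in $p^{i\alpha}R$ for all $i$. An \textit{$\alpha$-small model} is a vector bundle $M$ on $\check Y$ with a Higgs field such that $\theta(\TT_Y)M\subset p^\alpha M$. \textit{Small} means $\alpha$-small for some $\alpha>c$. We use the same terms on a chart.
\end{definition}

The generic fiber of a small model is small. As $R$ has reduced special fiber, $E$ is $\alpha$-small if and only if all eigenvalues of $\theta(\partial)$ at classical points have absolute value $\le|p^\alpha|$. So smallness is preserved by internal Hom. By Cayley--Hamilton, $p^{-\alpha}\theta(\partial)$ is power-bounded. Hence integral vector fields $v$ act on $E$ by the convergent series $\exp\theta(v)$. For a torsor $P$ under such vector fields, we can form the contracted product $P\times^{\TT}E$. Its sections are locally symbols $[s,m]$, subject to
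\[
[s+v,m]=[s,\exp(\theta(v))\,m].
\]

\begin{secnumber}\label{sss:smallpullback}
For a cover $f:Y'\to Y$ and a small $E$ on $Y_\bC$, we set
\[
f^\circ E=P_f\times^{f^*\TT_Y}f^*E,
\]
with Higgs field $f^*\theta\circ df$. It is again small. For a further cover $g$, the rule $[\widetilde g,[\widetilde f,m]]\mapsto[\widetilde f\widetilde g,m]$ identifies $g^\circ f^\circ E$ with $(fg)^\circ E$.
\end{secnumber}

\begin{secnumber}
We recall the Higgs--Tate torsor $\mathscr L_Y$ \cite[II.10.3]{AGT}. Let $Z=\Spa(B,B^+)$ be affinoid perfectoid over some $U_\bC$. A section of $\mathscr L_Y$ over $Z$ is a lifting
\[
s:\Spf\bigl(W(B^{\flat+})/\xi^2\bigr)\to\mathcal Y
\]
of $\Spf B^+\to\check Y$, over $W(\oo^\flat)/\xi^2$, which is logarithmic. By this we mean that, v-locally on $Z$, the map $s^*$ takes each section of the log structure to a unit times a Teichm\"uller element.

This is a condition on $t$ and $t'$ only. Locally we may choose systems of $p$-power roots $t^\flat,t'^\flat\in B^{\flat+}$ with $t^\flat t'^\flat=(\varpi^\flat)^\ell$, and the condition reads
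\[
s^*t=[t^\flat](1+\xi a),\qquad s^*t'=[t'^\flat](1-\xi a),\qquad a\in B^+ .
\]
By \'etaleness, each $a$ occurs for exactly one $s$. So $\mathscr L_Y$ is a torsor under $\TT_Y\otimes\OO^+$ on the v-site.
\end{secnumber}

\begin{secnumber}
For a small Higgs bundle $E$ and a small model $M$, we define
\[
\bT(E)=\mathscr L_Y\times^{\TT_Y\otimes\OO^+}(E\otimes\OO),\qquad
\bT(M)=\mathscr L_Y\times^{\TT_Y\otimes\OO^+}(M\otimes\OO^+).
\]
These are locally free over $\OO$ and $\OO^+$ respectively, and $\bT$ commutes with internal Hom. If $M$ is $\alpha$-small, then $\exp\theta(v)\equiv1$ modulo $p^\alpha$. So $[s,m]\mapsto m$ is a functorial isomorphism
\begin{equation}\label{eq:cong}
\bT(M)/p^\alpha\xrightarrow{\sim}M\otimes\OO^+/p^\alpha .
\end{equation}
For a cover $f:Y'\to Y$, we have $(\widetilde f+w)\circ(s+v)=\widetilde f\circ s+w+df(v)$. So there is an isomorphism
\begin{equation}\label{eq:funct}
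\bT(f^\circ E)\xrightarrow{\sim}f^*\bT(E),\qquad[s,[\widetilde f,m]]\mapsto[\widetilde f\circ s,m].
\end{equation}
It is compatible with composition of covers, because composition of liftings is associative.
\end{secnumber}

\begin{coro}\label{c:DW}
If $E\in\HB(Y_\bC)$ is Deninger--Werner, then $\bT(E)$ is free on $\widetilde Y$.
\end{coro}

\begin{proof}
By \eqref{eq:cong}, proposition \ref{p:DW} applies to $L=\bT(M)$.
\end{proof}

\subsection{A local description of $\bT$}\label{ss:local}

\begin{secnumber}
Let $U$ be a chart. Adjoining $t^\flat$ and $t'^\flat$ gives a $\mathbb Z_p(1)$-torsor $U_\infty=\Spa(R_\infty[\frac1p],R_\infty)$ over $U_\bC$, which is affinoid perfectoid \cite[\S~3.2]{CK}. Let $\gamma$ be a topological generator of $\mathbb Z_p(1)$, so that $\gamma t^\flat=\underline\zeta t^\flat$ with $\underline\zeta=(1,\zeta_p,\dots)$. Sorting the monomials in the roots of $t$ and $t'$ by their eigenvalue gives a decomposition of $R$-modules
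\[
R_\infty=R\oplus R',\qquad R'=\widehat{\bigoplus}_{\zeta\in\mu_{p^\infty},\,\zeta\ne1}R_\zeta,
\]
where $\gamma$ acts trivially on $R$ and by $\zeta$ on $R_\zeta$. Note that $|\zeta-1|\ge|p^c|$.

Let $s_0\in\mathscr L_Y(U_\infty)$ be the section with $s_0^*t=[t^\flat]$. The element $([\underline\zeta]-1)/([\underline\zeta^{1/p}]-1)$ generates $(\xi)$. So $[\underline\zeta]\equiv1+\xi\rho$ modulo $\xi^2$ with $\rho\in p^c\oo^\times$, and $\gamma s_0=s_0+\rho\partial$. Therefore $s_0$ identifies
\begin{equation}\label{eq:local}
\bT(E)(U_\infty)=E(U_\bC)\otimes_RR_\infty,\quad\text{with $\gamma$ acting by }\exp(\rho\theta(\partial))\otimes\gamma,
\end{equation}
and likewise for models. By continuity, a descent datum on a free module over $U_\infty$ is determined by the action of $\gamma$.
\end{secnumber}

\begin{prop}\label{p:ff}
On $Y$ and on every chart, $\bT$ is fully faithful on small Higgs bundles and on small models.
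\end{prop}

\begin{proof}
We may work on a chart. Using internal Hom, we must show that the invariants of \eqref{eq:local} are the sections of $E$ killed by $\theta$. The component of an invariant in $E\otimes R_\zeta$ is killed by $\zeta\exp(\rho\theta(\partial))-1$. This endomorphism of $E$ is invertible, because the eigenvalues of $\exp(\rho\theta(\partial))-1$ have absolute value $<|p^c|\le|\zeta-1|$. So the invariant lies in $E$. There, taking the logarithm shows that being fixed by $\exp(\rho\theta(\partial))$ is the same as being killed by $\theta$. The case of models follows from $R[\frac1p]\cap R_\infty=R$.
\end{proof}

\begin{prop}\label{p:surj}
Let $c<\beta<\alpha-c$, and let $L$ be a locally free $\OO^+$-module on $Y_\bC$ such that $L/p^\alpha$ is free. Then $L\simeq\bT(M)$ for a $\beta$-small model $M$ such that $M/p^\beta$ is free.
\end{prop}

\begin{proof}
Fix a basis $\overline e$ of $L/p^\alpha$ and a chart $U$. By \ref{sss:inputs}(i) and lemma \ref{l:lift}, $L|_{U_\infty}$ has a basis $e$ congruent to $\overline e$ modulo $p^{\beta+c}$. Then $\gamma e=e(1+a+b)$ with
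\[
a\in p^{\beta+c}\Mat_r(R),\qquad b\in p^\nu\Mat_r(R'),\qquad\nu\ge\beta+c .
\]
Choose $x\in p^{\nu-c}\Mat_r(R')$ with $\gamma x=x-b$. In the basis $e(1+x)$, the matrix of $\gamma$ is
\begin{align*}
(1+x)^{-1}(1+a+b)(1+x-b)&=1+(1+x)^{-1}\bigl(a+(a+b)(x-b)\bigr)\\
&\equiv1+a\pmod{p^{\nu+\beta}} .
\end{align*}
So $\nu$ has been replaced by $\nu+\beta$. In the limit we obtain a basis, congruent to $\overline e$ modulo $p^\beta$, for which $b=0$. Put $M_U=R^r$ and $\theta(\partial)=\rho^{-1}\log(1+a)\in p^\beta\Mat_r(R)$. By \eqref{eq:local}, $\bT(M_U)\simeq L|_{U_\bC}$. Under \eqref{eq:cong}, this isomorphism sends the standard basis to $\overline e$ modulo $p^\beta$.

By proposition \ref{p:ff}, the resulting isomorphisms on overlaps of charts come from unique isomorphisms between the $M_U$. These satisfy the cocycle condition and define $M$. They preserve the standard bases modulo $p^\beta$, so $M/p^\beta$ is free.
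\end{proof}

\section{From representations to Higgs bundles and back}\label{s:proof}

In this section, $X$ is the lifted curve of \ref{sss:setting}. We need the following properties of the twisted inverse image, which are proved in the appendix.

\subsection{Construction of $\bH$ by descent}\label{ss:H}

\begin{prop}\label{p:twisted}
Let $f:Y'\to Y$ be a cover of lifted curves.

\textnormal{(i)} The functor $f^\circ:\HB(Y_\bC)\to\HB(Y'_\bC)$ comes with associative isomorphisms $g^\circ f^\circ\simeq(fg)^\circ$. The Higgs bundles $f^\circ E$ and $f^*E$ are locally isomorphic.

\textnormal{(ii)} On small Higgs bundles, these functors and isomorphisms are those of \textnormal{\ref{sss:smallpullback}}.

\textnormal{(iii)} Suppose that $f$ is Galois \'etale with group $G$. Then $f^\circ$ is an equivalence onto the category of Higgs bundles $N$ on $Y'_\bC$ with a twisted $G$-action, that is, with isomorphisms $\sigma^\circ N\simeq N$ for $\sigma\in G$ satisfying the cocycle condition.
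\end{prop}

\begin{definition}
A Higgs bundle $E$ and a v-bundle $\EE$ on $X_\bC$ are \textit{associated} if we are given a Galois \'etale cover $f:Y\to X$ such that $f^\circ E$ is small, together with an $\Aut(Y/X)$-equivariant isomorphism $\bT(f^\circ E)\simeq f^*\EE$.
\end{definition}

\begin{lemma}\label{l:assoc}
Let $(E,\EE)$ and $(E',\EE')$ be associated pairs, the first by means of $f$.

\textnormal{(i)} If a cover $h$ of $X$ factors through $f$, then $h^\circ E$ is small and $\bT(h^\circ E)\simeq h^*\EE$. This isomorphism is equivariant when $h$ is Galois.

\textnormal{(ii)} There is a canonical bijection $\Hom(E,E')\simeq\Hom(\EE,\EE')$, compatible with composition.
\end{lemma}

\begin{proof}
Assertion (i) follows from \eqref{eq:funct} and proposition \ref{p:twisted}(i),(ii). So we may use a single Galois \'etale cover $f$, with group $G$, for both pairs. By propositions \ref{p:twisted}(iii) and \ref{p:ff}, and by descent of v-bundles,
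\[
\Hom(E,E')=\Hom(f^\circ E,f^\circ E')^G=\Hom(f^*\EE,f^*\EE')^G=\Hom(\EE,\EE').
\]
This bijection does not change when $f$ is refined.
\end{proof}

\begin{secnumber}\label{sss:H}
Let $V$ be a continuous representation of $\pi_1(X)$. Choose an $\oo$-lattice $V^\circ$ and $\alpha>2c$. Choose a Galois \'etale cover $f:Y\to X$ such that $\pi_1(Y)$ preserves $V^\circ$ and acts trivially on $V^\circ/p^\alpha$. Give $Y$ any lifting. By proposition \ref{p:surj}, $V^\circ\otimes\OO^+\simeq\bT(M)$ for a small model $M$ on $\check Y$ with trivial special fiber.

By \eqref{eq:funct} and proposition \ref{p:ff}, the Galois action on $f^*(V\otimes\OO)$ is a twisted action on $M[\frac1p]$. By proposition \ref{p:twisted}(iii), it descends to a Higgs bundle $\bH(V)$ with
\begin{equation}\label{eq:H}
f^\circ\,\bH(V)\simeq M[\tfrac1p].
\end{equation}
Thus $\bH(V)$ is associated with $V\otimes\OO$. By lemma \ref{l:assoc}(ii), it is functorial in $V$, and independent of all choices up to canonical isomorphism.
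\end{secnumber}

\begin{rem}
This is the functor of \cite[\S\S~5.1--5.2]{Xu}, as one sees by unwinding its definition. Let $\widehat{\overline R}$ be the completed integral closure in the universal cover of the generic fiber of a small affine $U$. It defines a pro-\'etale Galois cover of $U_\bC$. Let $\widehat{\mathscr C}$ be the completed ring of functions on the torsor $\mathscr L_Y$ over $\widehat{\overline R}$. In \textit{loc.\ cit.}, $M$ is glued from modules $M_U$ by means of horizontal Galois-equivariant isomorphisms
\[
M_U\otimes\widehat{\mathscr C}\simeq V^\circ\otimes\widehat{\mathscr C}.
\]
The horizontal sections on the right form $V^\circ\otimes\widehat{\overline R}$. Those on the left are the functions $\varphi$ with $\varphi(s+v)=\exp(-\theta(v))\varphi(s)$, that is, the sections $[s,\varphi(s)]$ of $\bT(M_U)$. So these data give an isomorphism $\bT(M)\simeq V^\circ\otimes\OO^+$. The twisted action used there for descent is obtained by composing liftings, as in \eqref{eq:funct}. Hence Xu's Higgs bundle is also associated with $V\otimes\OO$, and lemma \ref{l:assoc}(ii) identifies the two functors. The opposite sign convention for torsors replaces $\theta$ by $-\theta$ throughout, and does not affect the theorem.
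\end{rem}

\subsection{Proof of the main theorem}

\begin{lemma}[Faltings]\label{l:small}
For every $E\in\HB(X_\bC)$ there is a Galois \'etale cover $f:Y\to X$ such that $f^\circ E$ is small. Consequently, $E$ is associated with some v-bundle.
\end{lemma}

\begin{proof}
Choose $\omega_1,\dots,\omega_g\in p^2\rH^0(\check X,\TT_X^{-1})$ spanning $\rH^0(X_\bC,\TT_X^{-1})$. Since $\Omega^1_{X_\bC}$ is globally generated, they generate a subsheaf containing $p^m\TT_X^{-1}$ for some $m$. Each $E_i=(\OO_{X_\bC},\omega_i)$ is Deninger--Werner. So $\bT(E_i)\simeq\chi_i\otimes\OO$ for a character $\chi_i$, by corollary \ref{c:DW} and proposition \ref{p:rep}.

Given $n\ge2$, choose a Galois \'etale cover $f$ on which all the $\chi_i$ are trivial modulo $p^{n+2}$. By propositions \ref{p:surj} and \ref{p:ff} and by \eqref{eq:funct}, $f^\circ E_i$ has an $n$-small model. Its Higgs field is the pullback of $\omega_i$, which is therefore divisible by $p^n$. Hence $df$ is divisible by $p^{n-m}$. The characteristic polynomial of $f^\circ E$ is the pullback of that of $E$, so $f^\circ E$ is small for large $n$.

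Finally, $\bT(f^\circ E)$ is Galois-equivariant by \eqref{eq:funct}, so it descends to a v-bundle on $X_\bC$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:main}]
By lemma \ref{l:assoc}(ii) and proposition \ref{p:rep}, $\bH$ is fully faithful. The implication (a)$\Rightarrow$(b) is \eqref{eq:H}, since the lifting in \ref{sss:H} was arbitrary. The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are clear.

Assume (d), for a cover $f:Y\to X$. By lemma \ref{l:small}, $E$ is associated with a v-bundle $\EE$, by means of a cover $u$. Choose a cover $g:Y'\to Y$ such that $h=fg$ factors through $u$. By lemma \ref{l:assoc}(i), proposition \ref{p:twisted} and \eqref{eq:funct},
\[
h^*\EE\simeq\bT(h^\circ E)\simeq\bT(g^\circ f^\circ E)\simeq g^*\bT(f^\circ E).
\]
By corollary \ref{c:DW}, the last term is free on $\widetilde Y'$. So $\EE\simeq V\otimes\OO$ for a representation $V$, by proposition \ref{p:rep}. Now $E$ and $\bH(V)$ are associated with the same v-bundle, and they are isomorphic by lemma \ref{l:assoc}(ii). This proves (a). It also shows that a quasi-inverse of $\bH$ is
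\[
\mathbb V_{\mathcal X,\Exp}(E)=\rH^0(\widetilde X,\EE).\qedhere
\]
\end{proof}

\appendix

\section{Twisted inverse image via one-parameter subgroups}\label{s:app}

In this appendix, we construct $f^\circ$ and prove proposition \ref{p:twisted}.

\subsection{The exponential of a commutative algebraic group}

\begin{secnumber}\label{sss:ExpG}
Let $G$ be a connected commutative algebraic group over $\bC$. Let $U_G\subset G^{\mathrm{an}}$ be the open subgroup of points $g$ with $p^ng\to0$. By Fargues \cite[th\'eor\`emes 1.2, 3.3 and proposition 16]{Far19}, there is a functorial exact sequence of rigid groups
\[
0\to G[p^\infty]\to U_G\xrightarrow{\log_G}\Lie G\otimes\mathbb G_a^{\mathrm{an}}\to0,
\]
and every homomorphism $G[p^\infty]\to\mu_{p^\infty}$ extends to a character $\chi:U_G\to\mathbb G_m^{\mathrm{an}}$. The extension is unique, since units on affine space are constant. Now $G[p^\infty]$ is a finite product of copies of $\mu_{p^\infty}$, and $\Exp$ is $\mathbb Z_p$-linear. So for $v\in\Lie G$ there is exactly one point $\Exp_G(v)\in U_G(\bC)$ such that
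\begin{equation}\label{eq:ExpG}
\log_G\Exp_G(v)=v,\qquad\chi(\Exp_G(v))=\Exp(d\chi(v))\quad\text{for all }\chi .
\end{equation}
By uniqueness, $\Exp_G$ is additive and functorial in $G$. It is the exponential used in \cite[\S~A.1]{Xu}; see also \cite[6.12]{HWZ}.
\end{secnumber}

\begin{lemma}\label{l:oneparam}
Let $\mathbb B$ be the closed unit disc, as an additive rigid group. Every homomorphism $\lambda:\mathbb B\to G^{\mathrm{an}}$ satisfies $\lambda(1)=\Exp_G(\lambda'(0))$.
\end{lemma}

\begin{proof}
Since $p^nz\to0$ on $\mathbb B$, the map $\lambda$ lands in $U_G$. An additive power series is linear, so $\log_G\lambda(z)=z\lambda'(0)$. For a character $\chi$, the power series $\chi(\lambda(z))$ is multiplicative. So it equals $\exp(az)$ with $a=d\chi(\lambda'(0))$. It converges at $z=1$, which forces $|a|<|p^c|$. Hence $\chi(\lambda(1))=\exp(a)=\Exp(a)$, and $\lambda(1)$ satisfies \eqref{eq:ExpG}.
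\end{proof}

\subsection{Construction of $f^\circ$}

\begin{secnumber}
Let $\TT$ be a line bundle of negative degree on a connected smooth proper $\bC$-curve $C$. A \textit{spectral algebra} is the quotient $A$ of $\Sym\TT$ by a monic polynomial without constant term,
\[
x^d+b_1x^{d-1}+\dots+b_{d-1}x,\qquad b_i\in\rH^0(C,\TT^{-i}).
\]
Thus $A=\OO_C\oplus I$, where the ideal $I\simeq\bigoplus_{0<i<d}\TT^i$ has no nonzero global section. A \textit{pointed module} is an invertible $A$-module $L$ with an isomorphism $L/IL\simeq\OO_C$. Since $\rH^0(C,A)=\bC$, we have the following rigidity.
\begin{quote}
$(*)$ Two pointed modules that are isomorphic as modules admit exactly one pointed isomorphism.
\end{quote}

A $\TT$-torsor $P$ has a class $[P]$ in $\rH^1(C,A)$, which is the Lie algebra of $G_A=\Pic^0(\Spec A)$. By functoriality, $\Exp_{G_A}[P]$ has trivial image in $\Pic(C)$. So it is the class of a pointed module $L_A(P)$. Additivity and functoriality of $\Exp_G$ give pointed isomorphisms
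\begin{equation}\label{eq:L}
\begin{gathered}
L_A(P\wedge Q)\simeq L_A(P)\otimes_AL_A(Q),\qquad g^*L_A(P)\simeq L_{g^*A}(g^*P),\\
L_{A'}(P')\otimes_{A'}A\simeq L_A(\varphi_*P').
\end{gathered}
\end{equation}
Here $\wedge$ is the sum of torsors, $g$ is a finite morphism of curves, and $\varphi:\TT'\to\TT$ is a map of negative line bundles inducing a map $A'\to A$ of spectral algebras. Given $\varphi$ and $A$, such an $A'$ is defined by the coefficients $\varphi^*b_i$. By $(*)$, every diagram formed from these isomorphisms commutes.
\end{secnumber}

\begin{secnumber}
Let $N$ be a vector bundle on $C$ with a linear map $\theta:\TT\to\mathscr{E}nd(N)$. By Cayley--Hamilton, $N$ is a module over a spectral algebra $A$. Multiplying polynomials, we can use one $A$ for any finite set of such bundles. We put
\[
P*N=L_A(P)\otimes_AN .
\]
By \eqref{eq:L}, this is independent of $A$, and hence functorial in $N$. It is locally isomorphic to $N$.

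For a cover $f:Y'\to Y$ of lifted curves, we take $\TT=f^*\TT_Y$ on $Y'_\bC$ and define
\[
f^\circ E=P_f*f^*E,
\]
on which $\TT_{Y'}$ acts through $df$. This is the functor of \cite[\S~A.2]{Xu}. There, the algebra is defined by the characteristic polynomial itself, and line bundles are rigidified at points of the zero section. By functoriality of $\Exp_G$, that line bundle is the restriction of $L_A(P_f)$.
\end{secnumber}

\begin{proof}[Proof of proposition \ref{p:twisted}]
(i) Composition of liftings gives $(g^*df)_*P_g\wedge g^*P_f\simeq P_{fg}$. With \eqref{eq:L}, this gives $g^\circ f^\circ\simeq(fg)^\circ$. Associativity follows from $(*)$.

(ii) Let $E$ be $\alpha$-small. Define $A$ by $x$ times the characteristic polynomial of $f^*\theta$, or by a product of such polynomials. Then $\bigoplus_{i<d}(p^{-\alpha}f^*\TT_Y)^i$ is a subalgebra of $A$ defined over $\check Y'$. So $\exp$ converges on integral sections of $f^*\TT_Y$, with values in $1+I$. Let $(v_{ij})$ be a \v{C}ech cocycle for $P_f$ on a finite affine covering of $\check Y'$. The cocycle
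\[
\exp(z\,v_{ij}),\qquad z\in\mathbb B,
\]
defines a line bundle on $(\Spec A)^{\mathrm{an}}\times\mathbb B$. By relative GAGA \cite{Kop74}, it gives a morphism $\lambda:\mathbb B\to G_A^{\mathrm{an}}$. This is a homomorphism with $\lambda'(0)=[P_f]$. By lemma \ref{l:oneparam} and $(*)$, there is a unique pointed isomorphism
\[
L_A(P_f)\simeq P_f\times^{f^*\TT_Y}A .
\]
Tensoring with $f^*E$ identifies the two definitions of $f^\circ E$. On both sides, the isomorphisms for a change of $A$ and for a composition of covers come from pointed isomorphisms. So they agree by $(*)$.

(iii) Here $\TT_{Y'}=f^*\TT_Y$ on $Y'_\bC$. So $\Phi=P_f*(-)$ is an autoequivalence of $\HB(Y'_\bC)$, whose inverse is given by the opposite torsor. For $\sigma\in G$, the isomorphism $P_\sigma\wedge\sigma^*P_f\simeq P_{f\sigma}=P_f$ gives $\sigma^\circ\Phi\simeq\Phi\sigma^*$. By $(*)$, this is compatible with products in $G$. Hence $\Phi$ identifies ordinary $G$-actions with twisted ones. Since $f^\circ=\Phi f^*$, the assertion is ordinary Galois descent.
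\end{proof}

\end{document}
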